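# $p$-complexes and the categorification of tensor products at prime roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Khovanov and Qi proposed that Webster's tensor product algebras, equipped with a $p$-nilpotent derivation, might categorify tensor products of quantum group representations at a prime root of unity. We decide this in types A, D and E, for $p$ odd, over an infinite field, and for all highest weights with coordinates at most $p-2$. The Grothendieck group is the expected tensor product when every factor is minuscule. Otherwise it is not finitely generated. The positive statement holds for every prime and every field of that characteristic.*

**Mathematics Subject Classification (2020):** 16E45, 16E20, 17B37, 18N25

**Key words:** *$N$-complex, $p$-DG algebra, Webster algebra, Hochschild resolution, Grothendieck group*

---

In the homological algebra of $N$-complexes, $N$ consecutive steps do the work of two ordinary ones. Kassel and Wambst [KW] used this principle to compute Tor groups and Hochschild homology at roots of unity: an $N$-resolution contracts to an ordinary resolution when one applies $d$ and $d^{N-1}$ alternately. For $N=p$, in characteristic $p$ and with a differential of degree 2, the principle relates the suspension to the shift of degrees:
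$$M[2]\cong M\{-2p\}. \tag{0.1}$$
The Hochschild resolution of $k[x]/(x^l)$, with $x$ in degree 2, also repeats after two steps, but with a shift by $2l$. When $l<p$ the two periods disagree. We shall see that this produces unexpected compact objects, and we use them to answer a question about categorification.

Let $\mathfrak g$ be a simple Lie algebra of type A, D or E, and let $\underline\lambda=(\lambda_1,\dots,\lambda_n)$ be dominant weights. Webster [Web] defined a graded algebra $T=\bigoplus_\nu T(\nu)$ whose projective modules categorify
$$V_{\underline\lambda}=V(\lambda_1)\otimes\cdots\otimes V(\lambda_n),$$
the tensor product of the Weyl modules over $\mathbf Z[q,q^{-1}]$. Distinguished projective modules $P_w$ correspond to distinguished vectors $v_w$. In characteristic $p$, the algebra $T$ has a derivation $\partial$ with $\partial^p=0$, recalled in §2.2. The Grothendieck group $K_0(T,\partial)$ of its compact derived category is a module over
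$$\mathbb O_p=\mathbf Z[q]/(1+q^2+\cdots+q^{2(p-1)}).$$
Khovanov and Qi [KQ, §1] suggested that these algebras might categorify the corresponding tensor products at a root of unity, that is, $\mathbb O_p\otimes V_{\underline\lambda}$.

**Theorem 1.—** *Let $k$ be a field of characteristic $p>0$.*

*(a) If all the $\lambda_j$ are minuscule, there is an isomorphism*
$$K_0(T,\partial)\cong\mathbb O_p\otimes V_{\underline\lambda}$$
*which sends $[P_w]$ to $v_w$ and under which induction and restriction act as the Chevalley generators $F_i$ and $E_i$. The compact derived category of each $T(\nu)$ has a full exceptional sequence.*

*(b) Suppose that $p$ is odd, that $\lambda_j\cdot\alpha_i\le p-2$ for all $i,j$, and that some $\lambda_j$ is not minuscule. Then for some $\nu$ there is a homomorphism from $K_0(T(\nu),\partial)$ onto the additive group of $k$. It is already surjective on the classes of character zero. In particular, if $k$ is infinite, $K_0(T(\nu),\partial)$ is not finitely generated.*

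The range in (b) contains the fundamental alcove, whose weights are the ones used for invariants of 3-manifolds. Part (a) covers all tensor products of fundamental representations of $\mathfrak{sl}_m$. Taking $n=1$ in (b) shows that the cyclotomic quiver Hecke algebra of a non-minuscule weight in this range does not categorify the Weyl module over an infinite field. We do not treat the other non-minuscule weights, or other derivations of $T$.

To prove (a), we cut diagrams along the second red strand and show that the resulting filtration of $T$ survives in the $p$-DG derived category. The filtration is a form of Webster's standardization [Web, §5], and the gluing is the $p$-DG form of a construction of Cline, Parshall and Scott [CPS]. To prove (b), we find a truncated polynomial algebra inside $T$. By (0.1), its free module of rank one stays compact when the differential is twisted by any multiple of $x$. A Hattori–Stallings trace of the differential recovers the multiple.

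Complexes with $\partial^p=0$ go back to Mayer [May], and their homological algebra to Kapranov [Kap] and to [KW]. The derived categories used here are due to Khovanov [Kh] and Qi [Qi1]. The earlier results on our question that we know of concern $\mathfrak{sl}_2$: Weyl modules and their twofold tensor products [KQS], and tensor powers of the two-dimensional representation [QS].

One point of comparison needs care. The description of $K_0$ for positively graded $p$-DG algebras in [EQ, §2], modelled on Schnürer's theorem for DG algebras [Sch], would give $K_0(k[x]/(x^2),0)=\mathbb O_p$. For odd $p$ this is incompatible with §4 below. Part (b) likewise conflicts with computations for $\mathfrak{sl}_2$ that rest on that description. We make no use of it. Qi [Qi2] has recently proved cellularity results of this kind under a gap hypothesis on the grading, and we claim no priority for the observation that some hypothesis is needed.

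**Conventions and notation.** Algebras and modules are $\mathbf Z$-graded over $k$, and $\{r\}$ raises degrees by $r$. We put $H=k[\partial]/(\partial^p)$ with $\deg\partial=2$. A *$p$-complex* is a graded $H$-module, and it is *acyclic* if it is free.

We fix an orientation of the Dynkin diagram of $\mathfrak g$. Its vertex set is $I$, the simple roots are the $\alpha_i$, and $\alpha_i\cdot\alpha_i=2$. A weight $\mu$ of $V(\lambda)$ is *extremal* if it is conjugate to $\lambda$ under the Weyl group. Every weight satisfies $\mu\cdot\mu\le\lambda\cdot\lambda$, with equality exactly for the extremal ones, and these have multiplicity one. We call $\lambda$ *minuscule* if all weights of $V(\lambda)$ are extremal. This includes $\lambda=0$.

## 1. Generalities on $p$-DG algebras and their Grothendieck groups

**1.1. Definitions.** A *$p$-DG algebra* is a graded algebra $A$ with a derivation $\partial$ of degree 2 such that $\partial^p=0$. A *$p$-DG module* is a graded $A$-module with a compatible action of $H$. The homotopy category is obtained by killing the maps that factor through a module $H\otimes M$. The derived category $\mathcal D(A)$ is obtained from it by killing the acyclic modules. We use the following facts from [Kh], [Qi1] and [KQ, §2].

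(i) Both categories are triangulated. A short exact sequence gives a triangle in $\mathcal D(A)$, and also in the homotopy category if it splits over $A$. The tensor product of a $p$-complex with a $p$-DG module is exact in both variables.

(ii) The $A\{r\}$ are compact generators of $\mathcal D(A)$. The thick subcategory they generate is the category $\mathcal D^c(A)$ of compact objects, and $K_0(A,\partial)$ is its Grothendieck group. We have $K_0(k,0)=\mathbb O_p$, the class of a finite-dimensional $p$-complex being its graded dimension.

(iii) A *finite cell module* is one with a finite filtration whose quotients are shifts of modules $A\varepsilon$, where $\varepsilon$ is an idempotent of degree 0 with $\partial\varepsilon=0$. Such a module is cofibrant. Thus morphisms out of it are the same in the two categories, and derived tensor products with it are ordinary ones. Derived tensor products and $\mathrm{RHOM}$ satisfy the usual adjunctions, and $\mathrm{RHOM}(A\varepsilon,M)=\varepsilon M$.

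The isomorphism (0.1) holds in the homotopy category. It comes from tensoring $M$ with the exact sequence
$$0\to k\{2p\}\xrightarrow{\partial^{p-1}}H\{2\}\xrightarrow{\ \partial\ }H\to k\to0,$$
which is one period of the contraction in [KW, §2.5].

From now on, all algebras whose derived categories we consider are finite-dimensional.

**1.2. Projective models.** Let $\mathcal S(A)$ be the homotopy category of the finite-dimensional $p$-DG modules that are projective over $A$. It is the stable category of a Frobenius exact category with the Krull–Schmidt property, so idempotents split in it. By (ii) and (iii), $\mathcal D^c(A)$ is therefore equivalent to the thick subcategory of $\mathcal S(A)$ generated by the $A\{r\}$.

**1.3. Saturation and exceptional sequences.** Call a $p$-complex *finite* if it is the sum of a finite-dimensional one and an acyclic one. Compact $p$-DG modules are finite. We say that $A$ is *saturated* if, conversely, every finite $p$-DG module is compact. The field $k$ is saturated.

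A *full exceptional sequence* $X_1,\dots,X_N$ is a semi-orthogonal decomposition of $\mathcal D^c(A)$ into $N$ copies of $\mathcal D^c(k)$, embedded by the functors $V\mapsto V\otimes X_a$. The classes $[X_a]$ then form a basis of $K_0(A,\partial)$. In this basis the Euler form $[\mathrm{RHOM}(X,Y)]\in\mathbb O_p$ has a unitriangular matrix.

**1.4. Lemma.—** *Let $e\in A$ be an idempotent of degree 0 with $\partial e=0$. Put $B=eAe$ and $\bar A=A/AeA$. Assume that $eA$ is a finite cell $B$-module and that $Ae\otimes_BeA\to AeA$ is bijective.*

*Then $j=Ae\otimes_B^{\mathbf L}-$ and the restriction functor $i$ embed $\mathcal D^c(B)$ and $\mathcal D^c(\bar A)$ as the two terms of a semi-orthogonal decomposition of $\mathcal D^c(A)$. The projection onto the second term sends $A\varepsilon$ to $\bar A\varepsilon$. If $B$ and $\bar A$ are saturated, so is $A$.*

*Proof.—* The functor $j$ is left adjoint to $M\mapsto eM$, and the unit is invertible. So $j$ is fully faithful, and it preserves compact objects because $j(B)=Ae$. Every $M$ lies in a triangle
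$$j(eM)\to M\to M' \tag{1.1}$$
with $M'$ in the category $\mathcal Y=\{Y: eY\cong0\}$, which is the right orthogonal of the image of $j$.

By the hypotheses, the triangle for $M=A$ is $AeA\to A\to\bar A$. Its first term is compact, hence so is $i\bar A$. Moreover
$$\mathrm{Hom}(i\bar A\{r\},Y)=\mathrm{Hom}(A\{r\},Y)\qquad(Y\in\mathcal Y).$$
Thus the $i\bar A\{r\}$ are compact generators of $\mathcal Y$, and $i$ is bijective on morphisms out of the $\bar A\{r\}$. Since $i$ commutes with direct sums, it is an equivalence $\mathcal D(\bar A)\to\mathcal Y$.

If $M$ is compact, then $eM$ is compact because $eA$ is. All three terms of (1.1) are then compact, which gives the decomposition. For $M=A\varepsilon$ the triangle is $AeA\varepsilon\to A\varepsilon\to\bar A\varepsilon$.

Finally, suppose that $B$ and $\bar A$ are saturated and that $M$ is finite. Then $eM$ is compact, so $j(eM)$ is compact and hence finite. Therefore $M'$ is finite, and it is the image under $i$ of a compact object. So $M$ is compact. ∎

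## 2. Webster algebras

**2.1. Definition.** A *word* is obtained from the sequence of *red letters* $\lambda_1,\dots,\lambda_n$ by inserting *black letters* $i\in I$. Its weight is the sum of the $\alpha_i$ over the black letters. Fix a weight $\nu$ of height $m$. The algebra $\widetilde T(\nu)$ acts faithfully on
$$\bigoplus_wk[x_1,\dots,x_m]\,e(w),$$
the sum being over the words of weight $\nu$. It is generated by the projections $e(w)$, the *dots* $x_s$ of degree 2, and the following *crossings*, which exchange two adjacent letters. We write $\sigma_s$ for the exchange of $x_s$ and $x_{s+1}$.

- Suppose the letters are the $s$-th and $(s+1)$-st black letters, with labels $i$ and $j$ before the crossing. Then $f$ is sent to $(f-\sigma_sf)/(x_s-x_{s+1})$ if $i=j$, to $(x_s-x_{s+1})\sigma_sf$ if there is an arrow $j\to i$, and to $\sigma_sf$ otherwise. The degree is $-\alpha_i\cdot\alpha_j$.
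- Suppose they are a red letter $\lambda$ and the $s$-th black letter, with label $i$. Then $f$ is sent to $f$ if the black letter moves left, and to $x_s^{\lambda\cdot\alpha_i}f$ if it moves right. The degree is $\lambda\cdot\alpha_i$.

Products of generators are drawn as diagrams of red and black strands, read upwards. The algebra $T(\nu)=T^{\underline\lambda}(\nu)$ is the quotient of $\widetilde T(\nu)$ by the ideal generated by the $e(w)$ for which $w$ begins with a black letter. It is finite-dimensional [Web, §4]. We put $P_w=T(\nu)e(w)$.

**2.2. The derivation.** Let $i_1,\dots,i_m$ be the black letters of $w$, and put
$$a_s(w)=\#\{t<s:i_t=i_s\}-\#\{t<s:i_t\to i_s\}-\sum_\lambda\lambda\cdot\alpha_{i_s},$$
where $\lambda$ runs over the red letters to the left of the $s$-th black letter. On the summand indexed by $w$, let
$$d=\sum_s\Bigl(x_s^2\frac{\partial}{\partial x_s}+a_s(w)x_s\Bigr).$$
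The $a_s(w)$ are integers, so $d^p=0$. Put $\partial=[d,-]$. A direct computation on the generators gives $\partial e(w)=0$, $\partial x_s=x_s^2$ and, for a crossing $\psi$,
$$\partial\psi=c\,x\psi+\delta\,e(w). \tag{2.1}$$
Here $x$ is a dot above the crossing, on the strand that moves left. The coefficient $c$ is

- $-\alpha_i\cdot\alpha_j$ for two black strands with labels $i$ and $j$;
- $\lambda\cdot\alpha_i$ when a black strand $i$ moves left across a red strand $\lambda$;
- $0$ when the strand that moves left is red.

The term $\delta\,e(w)$ is $e(w)$ for two black strands with the same label, and 0 otherwise.

Thus $\partial$ is a derivation of $\widetilde T(\nu)$ with $\partial^p=0$, and it descends to $T(\nu)$. On black strands it is the derivation $\partial_1$ of [KQ]. The formulas are local, so placing diagrams side by side is compatible with $\partial$.

**2.3. Results used from [Web].** The following statements hold over any field. They are proved in [Web, §§3–4]; for (W3) see also [SVV].

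(W1) For each matching $\sigma$ of the letters of two words, preserving labels and the order of the red letters, choose any diagram $\psi_\sigma$ without dots in which two strands cross at most once. Every diagram with $c$ crossings is a linear combination of elements $f\psi_\sigma$, where $f$ is a monomial in the dots and $\psi_\sigma$ has at most $c$ crossings. Dots slide along strands modulo diagrams with fewer crossings. Reflection in a horizontal line is an anti-automorphism $*$ of degree 0.

(W2) The Grothendieck group of finitely generated graded projective $T$-modules is $V_{\underline\lambda}$, and $[P_w]=v_w$. The vector $v_w$ is obtained by reading $w$ from left to right: a red letter $\lambda$ tensors on the right with the highest weight vector of $V(\lambda)$, and a black letter $i$ applies $F_i$. Adding a black strand $i$ on the right gives a homomorphism $T(\nu)\to T(\nu+\alpha_i)$. Induction along it acts as $F_i$. Restriction, with a shift depending only on $i$ and $\nu$, acts as $E_i$. After setting $q=1$,
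$$\dim e(w)Te(u)=\langle v_w,v_u\rangle, \tag{2.2}$$
where $\langle\ ,\ \rangle$ is the product of the contravariant forms for which the highest weight vectors have norm 1.

(W3) For $n=1$, $T^\lambda(\nu)$ is the cyclotomic quiver Hecke algebra. In particular $T^\lambda(\alpha_i)=k[x]/(x^{\lambda\cdot\alpha_i})$. The algebra $T^\lambda(\nu)$ is symmetric, with a symmetrizing form supported in degree $2\lambda\cdot\nu-\nu\cdot\nu$.

In all computations with $\langle\ ,\ \rangle$ below we take $q=1$ and rational coefficients, so that the form is positive definite.

**2.4. Cutting along the second red strand.** Let $n\ge2$, and call the second red strand the *wall*. Put $T'=T^{\lambda_1}$ and $T''=T^{(\lambda_2,\dots,\lambda_n)}$.

For $0\le\mu\le\nu$, let $e_\mu$ be the sum of the $e(w)$ for which the black letters to the left of the wall have weight $\mu$. Choose a total order $\prec$ on these $\mu$ that refines the height, and put
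$$A_\mu=T(\nu)/(e_{\mu'}:\mu'\succ\mu),\qquad B_\mu=T'(\mu)\otimes T''(\nu-\mu).$$
Then $A_\nu=T(\nu)$. The quotient $A_\mu/A_\mu e_\mu A_\mu$ is the preceding algebra in the chain, or 0 if $\mu=0$.

Juxtaposition defines a homomorphism of $p$-DG algebras
$$B_\mu\to e_\mu A_\mu e_\mu .$$
Indeed, if the second of the two juxtaposed words begins with a black letter, the weight to the left of the wall has greater height than $\mu$, and the idempotent vanishes in $A_\mu$.

Let $w$ be a word and $S$ a set of black letters to the right of the wall. Move the letters of $S$, keeping their order, to the place immediately to the left of the wall. We obtain a word $w_S$, which is the juxtaposition of a word $w'_S$ for $T'$ and a word $w''_S$ for $T''$. Let $\varphi_{w,S}$ be a diagram from $w$ to $w_S$ that performs this move with the least number of crossings. We say that $(w,S)$ has *type* $\mu$ if $w'_S$ has weight $\mu$.

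**2.5. Proposition.—** *(a) The maps $B_\mu\to e_\mu A_\mu e_\mu$ and $A_\mu e_\mu\otimes_{B_\mu}e_\mu A_\mu\to A_\mu e_\mu A_\mu$ are bijective.*

*(b) Right multiplication by the $\varphi_{w,S}$ gives an isomorphism of left $B_\mu$-modules*
$$\bigoplus_{(w,S)\text{ of type }\mu}B_\mu\,e(w_S)\longrightarrow e_\mu A_\mu, \tag{2.3}$$
*up to shifts of the summands.*

*(c) If the dots vanish in $T'(\mu)$, then $e_\mu A_\mu$ is a finite cell $B_\mu$-module.*

*Proof.—* We first show that (2.3) is onto. Consider a matching $\sigma$ from $w$ to a word with weight $\mu$ to the left of the wall.

Suppose that some black strands pass from the left of the wall to its right. Each of them must cross the wall and all the strands that start to the right of the wall and end between the wall and its own endpoint. We may choose $\psi_\sigma$ so that these crossings come last. Just below them, the weight to the left of the wall has greater height than $\mu$. So $\psi_\sigma=0$ in $A_\mu$.

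Otherwise, let $S$ be the set of strands that pass from the right of the wall to its left. We may then take $\psi_\sigma=b\,\varphi_{w,S}$, where $b$ is a diagram in which nothing crosses the wall.

By (W1), the map (2.3) is onto. The argument also shows that a diagram with $c$ crossings lies in the sum of those $B_\mu\varphi_{w,S}$ for which $\varphi_{w,S}$ has at most $c$ crossings.

Applying $*$ gives a similar surjection onto $A_\mu e_\mu$. For any two words $u$ and $w$, we therefore have surjections
$$\bigoplus_{R,S}e(u_R)B_\mu e(w_S)\longrightarrow e(u)A_\mu e_\mu\otimes_{B_\mu}e_\mu A_\mu e(w)\longrightarrow e(u)A_\mu e_\mu A_\mu e(w), \tag{2.4}$$
where $(u,R)$ and $(w,S)$ have type $\mu$.

Now sum dimensions over $\mu$. The right-hand terms give $\dim e(u)Te(w)=\langle v_u,v_w\rangle$. By (2.2), the left-hand terms give
$$\sum_{R,S}\langle v_{u'_R},v_{w'_S}\rangle\,\langle v_{u''_R},v_{w''_S}\rangle .$$
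These two numbers are equal. Indeed, each $F_i$ applied after the wall acts as $F_i\otimes1+1\otimes F_i$, so that $v_w=\sum_Sv_{w'_S}\otimes v_{w''_S}$.

Hence both maps in (2.4) are bijective, which is the second assertion of (a). Taking for $u$ the words with weight $\mu$ to the left of the wall gives (b). Imposing the same condition on $w$ gives the first assertion of (a).

For (c), note that at each crossing of $\varphi_{w,S}$ the strand that moves left belongs to $S$. By (2.1) and (W1),
$$\partial\varphi_{w,S}=\ell\,\varphi_{w,S}+(\text{diagrams with fewer crossings}),$$
where $\ell$ is a linear combination of dots at the top of the strands of $S$. These dots belong to the factor $T'(\mu)$, so $\ell=0$. Filter (2.3) by the number of crossings of $\varphi_{w,S}$. The terms are $p$-DG submodules, and the quotients are sums of shifts of the modules $B_\mu e(w_S)$ with their usual differential. ∎

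## 3. Extremal weights

In §§3.1 and 3.3 there is a single red letter $\lambda$, which we omit from words.

**3.1. Lemma.—** *Suppose that $\lambda-\nu$ is a weight of $V(\lambda)$, and that every weight $\lambda-\nu'$ with $\operatorname{ht}\nu'\le\operatorname{ht}\nu$ is extremal. Then every non-zero $v_w$ of weight $\lambda-\nu$ has norm 1, and these vectors are all equal. The algebra $T^\lambda(\nu)$ is a matrix algebra over $k$ concentrated in degree 0, and the non-zero $e(w)$ are primitive.*

In particular, the dots and the derivation vanish in $T^\lambda(\nu)$.

*Proof.—* Let $w=w'i$ with $v_w\ne0$, and let $\mu$ be the weight of $v_{w'}$. Both $\mu$ and $\mu-\alpha_i$ are extremal, so $\mu\cdot\alpha_i=1$. Then $\mu+\alpha_i$ is too long to be a weight. Thus $E_iv_{w'}=0$, and $\langle v_w,v_w\rangle=\langle v_{w'},v_{w'}\rangle$. By induction this norm is 1.

The weight space is a line, and $\langle v_w,v_u\rangle\ge0$ by (2.2). Hence the non-zero $v_w$ coincide, and $\dim e(w)T^\lambda e(u)=1$ whenever $e(w)$ and $e(u)$ are non-zero.

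By (W2), there is only one indecomposable projective module up to shift. So the non-zero $P_w$ are isomorphic up to shift, and the algebra is a matrix algebra. The lines $e(w)T^\lambda e(u)$ and $e(u)T^\lambda e(w)$ lie in opposite degrees, since their product is non-zero. They lie in the same degree because of $*$. Both are therefore in degree 0. ∎

**3.2. Proposition.—** *Let $n\ge2$, and let $\lambda_1$ be minuscule. Then $\mathcal D^c(T(\nu))$ has a semi-orthogonal decomposition whose terms are the $\mathcal D^c(T''(\nu-\mu))$, where $\mu\le\nu$ and $\lambda_1-\mu$ is a weight of $V(\lambda_1)$. The term $\mu=0$ is embedded by restriction along $T(\nu)\to A_0=T''(\nu)$.*

*If these algebras $T''(\nu-\mu)$ are saturated, so is $T(\nu)$. If their Grothendieck groups are spanned by the classes $[P_w]$, so is $K_0(T(\nu),\partial)$.*

*Proof.—* If $\lambda_1-\mu$ is not a weight, then $B_\mu=0$. Otherwise, by Lemma 3.1, $B_\mu$ is the tensor product of $T''(\nu-\mu)$ with a matrix algebra on which $\partial=0$. Multiplication by a primitive idempotent $e(w')$ of that matrix algebra is an equivalence between the categories of $p$-DG modules over $B_\mu$ and over $T''(\nu-\mu)$. It preserves and reflects acyclicity and finiteness.

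By Proposition 2.5, Lemma 1.4 applies to each pair $(A_\mu,e_\mu)$. All the assertions follow by induction along the order $\prec$. For the last one, note that $j$ sends $B_\mu e(w)$ to $A_\mu e(w)$, and that the other projection in Lemma 1.4 sends $A_\mu e(w)$ to the corresponding module over the quotient. ∎

**3.3. Lemma.—** *Let $\lambda$ be dominant and not minuscule. There are a weight $\nu$ and an idempotent $e=e(w)$ of $A=T^\lambda(\nu)$ with the following properties.*

*(i) $A$ has no elements of negative degree, and its degree 0 part is a product of matrix algebras over $k$ on which $\partial=0$.*

*(ii) $eAe\cong k[x]/(x^l)$, with $\deg x=2$ and $\partial x=x^2$. Either $l=2$, or $l=\lambda\cdot\alpha_i\ge2$ for some $i$.*

*(iii) There is a linear form $t$ on the degree 2 part of $A$ which vanishes on commutators and satisfies $t(x)=1$.*

*Proof.—* If $\lambda\cdot\alpha_i\ge2$ for some $i$, take $\nu=\alpha_i$ and use (W3).

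Assume now that all $\lambda\cdot\alpha_i\le1$. Choose $\nu$ of least height such that $\mu=\lambda-\nu$ is a weight which is not extremal. Then $\operatorname{ht}\nu\ge2$, and Lemma 3.1 applies in all smaller heights.

Let $w=w'i$ have weight $\nu$, with $v_w\ne0$. Put $l=(\mu+\alpha_i)\cdot\alpha_i$. Since $\mu+\alpha_i$ is extremal,
$$\mu\cdot\mu=\lambda\cdot\lambda-2(l-1),$$
and so $l\ge2$. We claim that $l=2$. Let $j$ be the last letter of $w'$. The weight $\mu+\alpha_i+\alpha_j$ is extremal, and its product with $\alpha_i$ is at least $l-1$. If $l\ge3$, then $\mu+\alpha_j$ is a weight which is not extremal. This contradicts the choice of $\nu$.

Thus $\mu\cdot\alpha_i=0$ and $\mu\cdot\mu=\lambda\cdot\lambda-2$. By (W3), $A$ has a symmetrizing form $t$ supported in degree 2. Together with $*$, this shows that the degrees occurring in any $e(w)Ae(u)$ are symmetric about 1.

Let $u=u'j$ be another word with $v_u\ne0$. Suppose first that $j\ne i$. Then
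$$\langle v_w,v_u\rangle=\langle E_jv_{w'},E_iv_{u'}\rangle .$$
The extremal weight $\mu+\alpha_i$ has product $0$ or $-1$ with $\alpha_j$, so $E_jv_{w'}$ has norm 0 or 1. The same is true of $E_iv_{u'}$. Hence $e(w)Ae(u)$ has dimension at most 1, and by symmetry it lies in degree 1.

Suppose next that $j=i$. Then $e(w)Ae(u)$ has dimension $l=2$. It contains the image of a matrix unit of $T^\lambda(\nu-\alpha_i)$. This image is non-zero, has degree 0, and is killed by $\partial$. By symmetry, the other degree is 2.

This proves (i). It also shows that $eAe=k\oplus kx$ with $x$ of degree 2, so that $x^2=0=\partial x$. Finally $t(x)\ne0$, because a symmetrizing form of $A$ restricts to a symmetrizing form of $eAe$. We rescale $t$ so that $t(x)=1$. ∎

## 4. Truncated polynomial algebras

Let $C=k[x]/(x^l)$, with $\deg x=2$, $\partial x=x^2$ and $l<p$. For $a\in k$, let $C_a$ be the free $C$-module of rank one whose generator has degree 0 and satisfies $\partial(1)=ax$. We have $\partial^p=0$ on $C_a$ for reasons of degree.

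**4.1. Proposition.—** *Suppose that $l=2<p$, or that $2\le l\le p-2$. Then every $C_a$ belongs to the thick subcategory of $\mathcal S(C)$ generated by the shifts of $C$.*

*Proof.—* Let $\mathcal Q$ be the quotient of $\mathcal S(C)$ by this thick subcategory. We must show that $C_a=0$ in $\mathcal Q$. Tensoring with a finite-dimensional $p$-complex preserves the subcategory, and so acts on $\mathcal Q$.

We write $C_b\otimes C_a$ as $k[x,y]/(x^l,y^l)$, with $C$ acting through $x$. This is the tensor product of the $p$-DG module $C_b$ with the $p$-complex underlying $C_a$. In particular it vanishes in $\mathcal Q$ whenever $C_b$ does. Multiplication is a morphism $\pi:C\otimes C_a\to C_a$.

(a) Suppose that $l=2$. The kernel of $\pi$ is free on $x-y$, and
$$\partial(x-y)=axy=-ax(x-y).$$
We obtain an exact sequence
$$0\to C_{-a}\{2\}\to C\otimes C_a\to C_a\to0 .$$
Use it for $a$ and then for $-a$. By (0.1), we get a morphism in $\mathcal S(C)$,
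$$C_a\to C_a\{4\}[2]\cong C_a\{4-2p\},$$
which is invertible in $\mathcal Q$. Its iterates map $C_a$ to $C_a\{r(4-2p)\}$. Since $p>2$, this module is zero in degree 0 for large $r$, and the iterate vanishes. Hence $C_a=0$ in $\mathcal Q$.

(b) Suppose that $l\le p-2$. We first treat $C_1$. Let $V$ be the $p$-complex with basis $v,\partial v,\dots,\partial^lv$, where $\deg v=0$. Let $\rho:V\to k$ send $v$ to 1. In $C\otimes C_1$, put
$$f_0=1,\qquad f_r=r!\,y^{r-1}(y-x)\quad(r\ge1).$$
Then $\partial f_r=f_{r+1}+xf_r$ and $f_{l+1}=0$. So $\partial^rv\otimes1\mapsto f_r$ defines a morphism of $p$-DG modules $V\otimes C_1\to C\otimes C_1$. Its composite with $\pi$ is $\rho\otimes\mathrm{id}$. Thus $\rho\otimes\mathrm{id}=0$ in $\mathcal Q$.

Embed $V$ in a free $H$-module $\widehat V$ of rank one, and put $U=\widehat V/\partial V$. There is a triangle
$$V\xrightarrow{\ \rho\ }k\xrightarrow{\ \eta\ }U,$$
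where $\eta(1)$ is the class of $v$, up to sign. As $\rho\otimes\mathrm{id}$ vanishes in $\mathcal Q$, the morphism $\eta\otimes\mathrm{id}_{C_1}$ is a split monomorphism there. The same is then true of $\eta^{\otimes(p-1)}\otimes\mathrm{id}_{C_1}$.

Since $\dim V=l+1<p$, we can write $\eta(1)=\partial u$, with $\partial^2u=0$ in $U$. Therefore
$$\partial^{p-1}\bigl(u^{\otimes(p-1)}\bigr)=(p-1)!\,(\partial u)^{\otimes(p-1)},$$
and $\eta^{\otimes(p-1)}$ is null-homotopic. Hence $C_1=0$ in $\mathcal Q$.

For arbitrary $a$, we use one period of the Hochschild resolution of $C$:
$$0\to C_{a+l}\{2l\}\xrightarrow{\ s\ }(C_1\otimes C_{a+1})\{2\}\xrightarrow{\ x-y\ }C\otimes C_a\xrightarrow{\ \pi\ }C_a\to0, \tag{4.1}$$
where $s=\sum_{r=0}^{l-1}x^ry^{l-1-r}$. The maps commute with the differentials, because in $C\otimes C$ we have
$$\partial(x-y)=(x+y)(x-y),\qquad ys=xs,\qquad\partial s=(l-2)xs .$$
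The sequence splits over $C$, and its two middle terms vanish in $\mathcal Q$. By (0.1), it gives a morphism
$$C_a\to C_{a+l}\{2l-2p\}$$
which is invertible in $\mathcal Q$. Since $l<p$, a long enough composite of these morphisms is zero for reasons of degree. Hence $C_a=0$ in $\mathcal Q$. ∎

**4.2. The trace of a differential.** Let $A$ be a $p$-DG algebra that satisfies condition (i) of Lemma 3.3. Let $t$ be a linear form on its degree 2 part that vanishes on commutators.

An object $X$ of $\mathcal S(A)$ is, as a graded module, a sum of shifts of modules $A\varepsilon_r$, with $\varepsilon_r$ idempotent of degree 0. Let $g_r$ be the generators, and write
$$\partial g_r=\sum_sD_{rs}\,g_s,\qquad D_{rs}\in\varepsilon_rA\varepsilon_s .$$
Each $D_{rr}$ has degree 2. Put
$$c_t(X)=t\Bigl(\sum_rD_{rr}\Bigr).$$

**4.3. Lemma.—** *The function $c_t$ is well defined and induces a homomorphism $K_0(\mathcal S(A))\to k$.*

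*Proof.—* A change of generators by an invertible matrix $G$ replaces $D$ with
$$GDG^{-1}+\partial(G)\,G^{-1}.$$
The first term gives the same value as $D$, since $t$ vanishes on commutators. The diagonal of the second consists of sums of products $\partial(G_{rs})(G^{-1})_{sr}$. The entries $G_{rs}$ and $(G^{-1})_{sr}$ have opposite degrees. So either one of them is zero, or both have degree 0 and $\partial G_{rs}=0$. This proves that $c_t$ is well defined.

A short exact sequence of objects of $\mathcal S(A)$ splits over $A$, and the matrix $D$ of its middle term is block triangular. So $c_t$ is additive on such sequences.

It remains to show that $c_t$ vanishes on contractible objects. These are summands of modules $H\otimes X$, so they are projective over the smash product $A\#H$. This algebra has no elements of negative degree, and its degree 0 part is that of $A$. Its finitely generated graded projective modules are therefore sums of shifts of modules $(A\#H)\varepsilon$. Such a module has the $A$-generators $\varepsilon,\partial\varepsilon,\dots,\partial^{p-1}\varepsilon$, the products being taken in $A\#H$. For these generators the diagonal of $D$ is zero. ∎

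## 5. Proof of Theorem 1

**5.1. Characters.** Let $\mathcal W$ be the set of words of weight $\nu$. For a compact $p$-DG module $M$ over $T(\nu)$, each $p$-complex $e(w)M$ is finite. The *character* of $M$ is
$$\operatorname{ch}(M)=\bigl([e(w)M]\bigr)_{w\in\mathcal W}\in\mathbb O_p^{\mathcal W}.$$
It defines an $\mathbb O_p$-linear map on $K_0(T(\nu),\partial)$.

Let $\mathcal V$ be the weight space of $\mathbb O_p\otimes V_{\underline\lambda}$ corresponding to $\nu$. It is a free $\mathbb O_p$-module, of rank $N$ say. By (W2), the graded dimensions of the spaces $e(w)P$, for $P$ projective, define a linear map $\operatorname{ch}':\mathcal V\to\mathbb O_p^{\mathcal W}$. By construction,
$$\operatorname{ch}'(v_w)=\operatorname{ch}(P_w). \tag{5.1}$$

**5.2. Proof of Theorem 1 (a).—** We argue by induction on $n$, using Lemma 3.1 for $n=1$ and Proposition 3.2 for the inductive step. We find that $T(\nu)$ is saturated, that $K=K_0(T(\nu),\partial)$ is spanned by the $[P_w]$, and that $\mathcal D^c(T(\nu))$ has a full exceptional sequence.

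The terms of this sequence are indexed by the tuples $(\mu_1,\dots,\mu_n)$ in which $\mu_j$ is a weight of $V(\lambda_j)$ and $\sum\mu_j=\sum\lambda_j-\nu$. All these weights have multiplicity one, so there are $N$ terms $X_1,\dots,X_N$.

By §1.3, the map
$$K\to\mathbb O_p^N,\qquad Y\mapsto\bigl([\mathrm{RHOM}(X_a,Y)]\bigr)_a$$
is bijective. Each $[X_a]$ is a linear combination of the $[P_w]$, and $\mathrm{RHOM}(P_w,Y)=e(w)Y$. So this bijection has the form $\theta\circ\operatorname{ch}$, for a linear map $\theta:\mathbb O_p^{\mathcal W}\to\mathbb O_p^N$.

By (5.1), the image of $\operatorname{ch}'$ contains that of $\operatorname{ch}$. Hence $\theta\circ\operatorname{ch}'$ is a surjection between free modules of rank $N$, and is bijective. Put
$$\Phi=(\theta\circ\operatorname{ch}')^{-1}\circ\theta\circ\operatorname{ch}:K\longrightarrow\mathcal V .$$
This is an isomorphism, and $\Phi[P_w]=v_w$. It follows that $\operatorname{ch}'\circ\,\Phi=\operatorname{ch}$. Note also that $\operatorname{ch}'$ is injective.

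Derived induction sends $P_w$ to $P_{wi}$, so it corresponds to $F_i$ under $\Phi$. Restriction preserves acyclic modules and finite modules. By saturation it therefore preserves compact ones. The $w$-component of the character of a restricted module is the $wi$-component of the character of the original module, multiplied by the power of $q$ prescribed in (W2). The same rule describes the effect of $E_i$ on $\operatorname{ch}'$. Since $\operatorname{ch}'$ is injective, restriction corresponds to $E_i$. ∎

**5.3. Proof of Theorem 1 (b).—** Let $\lambda_j$ be the first weight that is not minuscule. Apply Proposition 3.2 to the weights that precede it, taking each time the term $\mu=0$. For every $\nu$, this exhibits
$$K_0\bigl(T^{(\lambda_j,\dots,\lambda_n)}(\nu),\partial\bigr)$$
as a direct summand of $K_0(T(\nu),\partial)$. The inclusion is given by restriction along a quotient map, so it preserves classes of character zero. We may therefore assume that $j=1$.

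Choose $\nu$, $A=T^{\lambda_1}(\nu)$, $e$ and $t$ as in Lemma 3.3, and put $C=eAe$. The hypotheses on $p$ and $\lambda_1$ ensure that Proposition 4.1 applies to $C$.

If $n=1$, put $e_\nu=1$. If $n\ge2$, apply Proposition 2.5 with $\mu=\nu$. In both cases
$$e_\nu T(\nu)e_\nu=A,$$
and $e_\nu T(\nu)$ is a projective left $A$-module. So $X\mapsto e_\nu X$ is an exact functor $\mathcal S(T(\nu))\to\mathcal S(A)$. By §1.2 and Lemma 4.3, the formula
$$c(X)=c_t(e_\nu X)$$
defines a homomorphism $c:K_0(T(\nu),\partial)\to k$.

For $a\in k$, put
$$Y_a=T(\nu)e\otimes_CC_a .$$
The exact functor $T(\nu)e\otimes_C-$ from $\mathcal S(C)$ to $\mathcal S(T(\nu))$ sends $C$ to $T(\nu)e$. By Proposition 4.1, $Y_a$ is therefore compact.

All the $Y_a$ have the same underlying graded module, so $[Y_a]-[Y_0]$ has character zero. On the other hand, $e_\nu Y_a$ is the module $Ae$ with $\partial(e)=ax$. Hence
$$c\bigl([Y_a]-[Y_0]\bigr)=t(ax)=a .$$
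Thus $c$ maps the classes of character zero onto $k$. An infinite field of characteristic $p$ is not finitely generated as an abelian group, which gives the last assertion. ∎

**5.4. Remark.** For $n=1$, the homomorphism $c$ is invariant under shifts and vanishes on every $[P_w]$. So for every field $k$, finite or not, the Grothendieck group in case (b) is not spanned by the classes obtained from the highest weight object by induction.
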